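\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{arg*}{Argument Principle}
\newtheorem*{sb*}{Slice-Bennequin Inequality}

\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\SH}{S\mathcal{H}_{n,m}}
\newcommand{\SL}{S\mathcal{L}_{n,m}}

\begin{document}

\title[Logharmonic Polynomials and Polynomial Lemniscates]{Counting Zeros of Logharmonic Equations and Intersections of Polynomial Lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

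\begin{abstract}
Hengartner asked how many times a logharmonic polynomial $p(z)\overline{q(z)}$, with $\deg p=n\ge \deg q=m$, can take one value. The answer was known for $m=1$, by work of Khavinson-Lundberg-Perry and Lazebnik-Lundberg. We show that it is $mn+2n-\gcd(m,n)$ whenever $n>m(m-1)$, and that it exceeds this number by at most $m$ in the remaining cases. The same method settles the corresponding problem for lemniscates in all degrees: the curves $|p|=1$ and $|q|=1$ have at most $mn+m+n-\gcd(m,n)$ isolated common points, and this bound is attained. In both problems, every smaller number permitted by the Argument Principle occurs on an open set of pairs $(p,q)$.
\end{abstract}
\maketitle

\section{Introduction}

When light from a distant source passes $n$ point masses, the images seen by an observer are the solutions of an equation $r(z)=\bar z$, with $r$ rational of degree $n$. Because $\bar z$ is present, the degree does not fix the number of solutions. Khavinson and Neumann \cite{KN} bounded this number by $5n-5$, examples of Rhie \cite{RHIE} attain the bound, and Bleher, Homma, Ji, and Roeder \cite{BHJR} determined which smaller numbers occur. The method of \cite{BHJR} is to add a small term, check that the old simple solutions survive with their orientations, and let the Argument Principle count the new ones. We apply it to two other equations for which the maximal number of solutions was unknown.

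A \emph{logharmonic polynomial} is a product $p(z)\overline{q(z)}$, where $p$ and $q$ are polynomials. Its \emph{valence}, the largest number of preimages of a point, is finite unless $p$ is a constant multiple of $q$ \cite{AH}. In 2000, Hengartner asked for the maximal valence in terms of $n=\deg p$ and $m=\deg q$; see \cite{AH, BH, BL, KLP}. After conjugating, we may take $n\ge m\ge1$. The value $0$ has at most $m+n$ preimages, and any other value can be absorbed into $p$. The problem is therefore to count solutions of the \emph{logharmonic equation}
\begin{equation}\label{LOG}
p(z)\overline{q(z)}=1.
\end{equation}

For $m=1$, Bshouty and Hengartner \cite{BH} conjectured that the maximum is $3n-1$. Khavinson, Lundberg, and Perry \cite{KLP} proved the upper bound using holomorphic dynamics, and Lazebnik and Lundberg \cite{LL} proved that it is attained. For general $m$, the bound $n^2+m^2$ appears in \cite{KLP}. Recently, Lundberg, Rosen, and Zhang \cite{LRZ} used the Thom Conjecture to prove the bound $(4m+1)n-5m$ for $n>m$. Their bound applies to every polynomial in $z$ and $\bar z$ of bidegree $(n,m)$ with finitely many zeros.

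A closely related question is how often two polynomial lemniscates can meet, that is, how many isolated solutions the \emph{lemniscate equations}
\begin{equation}\label{LEM}
|p(z)|=|q(z)|=1
\end{equation}
can have. For rational functions $p$ and $q$, Pakovich and Shparlinski \cite{PS} gave the bound $(m+n)^2$, and Orevkov and Pakovich \cite{OP} obtained the sharp bound $2mn$. For polynomials, they lowered this bound slightly and gave examples which, in large degrees, have about half as many points. The true maximum was left undetermined.

We regard \eqref{LOG} and \eqref{LEM} as equations $F(z)=0$, where
\[
F=p\bar q-1\qquad\text{and}\qquad F=(|p|^2-1)+i(|q|^2-1),
\]
respectively. A solution is \emph{simple} if the real Jacobian of $F$ is nonzero there. It is \emph{sense-preserving} or \emph{sense-reversing} according to the sign of the Jacobian. Pairs $(p,q)$ of degrees exactly $n$ and $m$ are parameterized by their coefficients. Let $\SH(k)$ be the set of pairs for which \eqref{LOG} has exactly $k$ solutions, all simple, and define $\SL(k)$ in the same way for \eqref{LEM}. Throughout the paper, $g=\gcd(m,n)$.

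\begin{thm}\label{LOG EXACT}
Let $m\ge1$ and $n>m(m-1)$. The set $\SH(k)$ is open, and it is non-empty exactly when
\[
k=n-m,\ n-m+2,\ \ldots,\ mn+2n-g.
\]
For no pair does \eqref{LOG} have more than $mn+2n-g$ isolated solutions. Thus the maximal valence of a logharmonic polynomial with these degrees is $mn+2n-g$.
\end{thm}

This solves Hengartner's problem for each $m$, apart from finitely many values of $n$. It is a special case of the following statement.

\begin{thm}\label{LOG ALL}
Let $n\ge m\ge1$. Then $\SH(k)$ is open and non-empty for $k=n-m,n-m+2,\ldots,mn+2n-g$. For every pair, the number of isolated solutions of \eqref{LOG} is at most
\[
mn+2n-g+2\left\lfloor\frac{m^2}{m+n}\right\rfloor .
\]
\end{thm}

\begin{rmk*}
The last term is at most $m$, so the maximal valence is $mn+O(n)$ uniformly in $m$. We do not know whether this term is needed, and so we do not determine the exact maximum when $m\le n\le m(m-1)$. The first undecided case is $n=m=2$, where the maximum is $6$ or $8$.
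\end{rmk*}

For lemniscates there is no restriction on the degrees.

\begin{thm}\label{LEMNISCATES}
Let $m,n\ge1$. The set $\SL(k)$ is open, and it is non-empty exactly when
\[
k=0,\ 2,\ \ldots,\ mn+m+n-g.
\]
For no pair does \eqref{LEM} have more than $mn+m+n-g$ isolated solutions.
\end{thm}

Our examples are built by successive small perturbations, as in \cite{BHJR}. They begin by cutting a harmonic curve with a pencil of lines, a device used by Wilmshurst \cite{WILMSHURST} and Lundberg \cite{LUNDBERG}. The upper bounds start from an idea of \cite{LRZ}. After dividing by an antiholomorphic involution, the non-real solutions of the complexified equations become double points of a surface in a $4$-manifold, and gauge theory forces many such points to exist. The closed manifold used in \cite{LRZ} does not record that $p$ and $q$ are polynomials. We work instead in $S^1\times B^3$, where this information appears as a braid in the boundary, and we use cyclic covers to remove the error terms. Braids were applied to real algebraic curves by Orevkov \cite{OREVKOV}, and passing to powers of a braid is a familiar technique; see, for example, \cite{FELLER}.

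\subsection{Structure of the Paper}
Section~\ref{GENERIC} reduces the upper bounds to generic pairs. In Section~\ref{ARGUMENT} we recall the Argument Principle, show that no intermediate count is skipped, and describe the curve on which our examples are based. Section~\ref{BRAIDS} contains the topological inequality. Theorem~\ref{LEMNISCATES} is proved in Section~\ref{LEM CASE}, and Theorems~\ref{LOG EXACT} and~\ref{LOG ALL} are proved in Section~\ref{LOG CASE}.

\section{Nonsimple Solutions and Generic Pairs}\label{GENERIC}

Both \eqref{LOG} and \eqref{LEM} can be written as $f_1=f_2=0$, where
\begin{equation}\label{F1F2}
(f_1,f_2)=\bigl(\arg(p/q),\ \log|pq|\bigr)\qquad\text{and}\qquad (f_1,f_2)=\bigl(\log|p|,\ \log|q|\bigr),
\end{equation}
respectively. These functions are harmonic near the curve $\Gamma=\{pq\ne0,\ f_1=0\}$, and a solution is simple exactly when $df_1\wedge df_2\neq0$ there. For any real $c$, the system $f_1=0$, $f_2=c$ is again of the same type, since $c$ can be absorbed by rescaling $p$ in the first case and $q$ in the second.

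\begin{lem}\label{REGULARIZE}
Suppose that two real harmonic functions $f_1,f_2$ have at least $k$ isolated common zeros. For all small $\epsilon>0$, one of the two systems $f_1=0$, $f_2=\pm\epsilon$ has at least $k$ simple solutions.
\end{lem}

\begin{proof}
Let $z_0$ be one of these zeros. Since $f_2$ has no isolated zeros, $f_1$ is not constant near $z_0$. Hence $f_1=\Real \zeta^j$ in a local conformal coordinate $\zeta$, and its zero set consists of $2j\ge2$ analytic arcs issuing from $z_0$. Away from $z_0$ we have $df_1\ne0$ on these arcs. On each arc, $f_2$ is analytic and has an isolated zero at the endpoint $z_0$, so its derivative is nonzero at all other nearby points. Each arc therefore carries a simple solution of one of the two systems. This gives at least $2k$ simple solutions for the two systems together.
\end{proof}

The solutions of \eqref{LOG} and \eqref{LEM} are the points $z$ at which $(p(z),q(z))$ is fixed by an antiholomorphic involution $\tau$. The involutions are, respectively,
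\begin{equation}\label{TAU}
\tau(X,Y)=(1/\bar Y,1/\bar X)\ \text{ on }\ \C^*\times\C^*,\qquad
\tau(X,Y)=(1/\bar X,1/\bar Y)\ \text{ on }\ \C^*\times\Chat .
\end{equation}

\begin{defn}\label{REGULAR}
Let $\tau$ be an antiholomorphic involution of a complex surface, with fixed set $L$, and let $\gamma$ be a holomorphic map from a Riemann surface into this surface. A \emph{mirror pair} is an ordered pair $(z,z')$ with $z\ne z'$ and $\gamma(z)=\tau\gamma(z')$. We call $\gamma$ \emph{regular} if:
\begin{enumerate}
\item $\gamma$ is an immersion transverse to $L$;
\item whenever $\gamma(z)=\gamma(z')$ with $z\ne z'$, the two branches are transverse and the point is not on $L$;
\item at every mirror pair, the branches of $\gamma$ and $\tau\gamma$ are transverse.
\end{enumerate}
\end{defn}

Write $b_p$ for the centroid of the roots of $p$. We call a pair $(p,q)$ \emph{generic} if the map $z\mapsto(p(z),q(z))$, restricted to the set where it takes values in the surface in \eqref{TAU}, is regular, and if in addition:
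\begin{enumerate}
\setcounter{enumi}{3}
\item $pq$ has simple roots, $q$ is injective on the roots of $p$, and $p$ is injective on the roots of $q$;
\item $b_p\ne b_q$.
\end{enumerate}
By (1), all solutions for a generic pair are simple.

\begin{prop}\label{GENERIC PAIRS}
\begin{enumerate}
\item[(a)] Almost every pair is generic.
\item[(b)] If some pair has at least $k$ isolated solutions, then some generic pair has at least $k$ solutions.
\item[(c)] A generic pair with $k$ solutions has at most $n^2+m^2-k$ mirror pairs in the logharmonic case, and at most $2mn-k$ in the lemniscate case.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (4) and (5) fail only on a proper algebraic set. For $z\ne z'$, the four values $p(z),q(z),p(z'),q(z')$ are independent linear functions of the coefficients, and so are $p'(z)$ and $q'(z)$. The Transversality Theorem \cite[Ch.~2]{GP} then gives (1)--(3) for almost every pair. Note that a critical point of $(p,q)$ imposes four real conditions on $z$, and a self-crossing on $L$ imposes six on $(z,z')$. This proves (a). Part (b) follows from Lemma~\ref{REGULARIZE} and (a), because simple solutions persist under small perturbations.

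For (c), put $\zeta=\overline{z'}$, and let $\bar p,\bar q$ be the polynomials with conjugated coefficients. Solutions (with $z'=z$) and mirror pairs give distinct solutions of
\[
p(z)\bar q(\zeta)=q(z)\bar p(\zeta)=1,\qquad\text{respectively}\qquad p(z)\bar p(\zeta)=q(z)\bar q(\zeta)=1 .
\]
These are nondegenerate by (1) and (3). The bidegrees are $(n,m),(m,n)$ in the first case and $(n,n),(m,m)$ in the second, so B\'ezout's Theorem on $\Chat\times\Chat$ gives the bounds.
\end{proof}

Condition (5) will be used as follows. If $r$ is a polynomial of degree $N$, then near infinity there is a conformal coordinate $s$ with $r(z)=s^N$ and $z=as+b_r+O(1/s)$. Hence, if $f$ is a polynomial of degree $j\ge1$ with $b_f\neq b_r$, then
\begin{equation}\label{EXPANSION}
f(z)=c\,s^j\left(1+\kappa s^{-1}+O(s^{-2})\right),\qquad c\ne0,\quad \kappa=j(b_r-b_f)/a\ne0 .
\end{equation}

\section{The Argument Principle and Perturbations}\label{ARGUMENT}

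We use the following form of the Argument Principle; see \cite[Ch.~3]{GP}, or \cite{DHL} for harmonic functions.

\begin{arg*}
Let $F:\C\to\C$ be smooth, and suppose that its zeros are simple and lie in a bounded set. If $k_+$ of them are sense-preserving and $k_-$ are sense-reversing, then $k_+-k_-$ is the winding number of $F$ along a large circle.
\end{arg*}

On a large circle, $p\bar q-1$ winds $n-m$ times, whereas $(|p|^2-1)+i(|q|^2-1)$ stays in the first quadrant. Thus, when all solutions are simple,
\begin{equation}\label{INDEX}
k_+-k_-=n-m\ \text{ for \eqref{LOG}},\qquad k_+-k_-=0\ \text{ for \eqref{LEM}}.
\end{equation}
Let $k_0$ denote $n-m$ in the first case and $0$ in the second. Let $S(k)$ stand for $\SH(k)$ or $\SL(k)$. By \eqref{INDEX}, $S(k)$ is empty unless $k\ge k_0$ and $k\equiv k_0\bmod 2$. The solutions stay bounded under small changes of the coefficients, so each $S(k)$ is open by the Implicit Function Theorem.

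\begin{prop}\label{NO GAPS}
If $S(k)$ is non-empty, then so are $S(k_0),S(k_0+2),\ldots,S(k)$.
\end{prop}

\begin{proof}
Multiplying $p$ by a suitable constant shifts $f_1$. So, for almost every pair, $df_1\ne0$ on the curve $\Gamma$. We claim that, for almost every pair, distinct critical points of $f_2|_\Gamma$ have distinct critical values.

Consider the set of $(p,q,z_1,z_2)$ such that $z_1\neq z_2$ lie on $\Gamma$, $df_1\ne0$ and $df_2=\lambda_j\,df_1$ at $z_j$ for some real $\lambda_j$, and $f_2(z_1)=f_2(z_2)$. It is semialgebraic, hence a finite union of smooth manifolds \cite[Section 2.9]{BCR}. If its projection to the space of pairs had positive measure, then by Sard's Theorem we could choose $z_1$ and $z_2$ as smooth functions of $(p,q)$ on some open set. Let a dot denote the derivative along a variation of the coefficients, at a fixed point $z$. Differentiating $f_1(z_j)=0$ and $f_2(z_1)=f_2(z_2)$ gives
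\[
\dot f_2(z_1)-\lambda_1\dot f_1(z_1)=\dot f_2(z_2)-\lambda_2\dot f_1(z_2)
\]
for every variation. This is impossible, since the values of $p$ and $q$ at $z_1$ can be changed freely while their values at $z_2$ stay fixed. The claim follows.

Choose a pair with both properties in the open set $S(k)$. In the logharmonic case with $n=m$, require also that $(p/q)(\infty)$ is not positive. Now consider the system $f_1=0$, $f_2=c$ as $c$ increases from $0$. The function $f_2|_\Gamma$ is proper and analytic, with at most one critical point on each level. So the number of solutions changes by $0$ or $\pm2$ across a critical level, and on the other levels all solutions are simple.

For large $c$ there are $k_0$ solutions. This is clear for \eqref{LEM}, and for \eqref{LOG} with $n=m$. For \eqref{LOG} with $n>m$, it holds because $\arg(p/q)$ increases strictly, by $2\pi(n-m)$ in total, along the curve $|pq|=e^c$. Hence all the stated counts occur.
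\end{proof}

Both families of examples start from the polynomial
\[
A(z)=(z-1)(z-2)\cdots(z-n).
\]

\begin{lem}\label{ARCS}
The set $\{\Imag A=0\}$ is the union of the real axis and $n-1$ disjoint analytic arcs $\Lambda_1,\ldots,\Lambda_{n-1}$. Each arc is a graph over the imaginary axis and meets $\mathbb{R}$ at a critical point of $A$ in $(1,n)$. On each arc, $A$ has a constant sign.

Moreover, one can mark finitely many points on the arcs, at which $\Imag z^m\ne0$, with the following property. Let $f$ be a continuous real function on the arcs that has the sign of $\Imag z^m$ at every marked point and, on each arc, has one and the same sign near both ends. Then $f$ has at least $mn+n-m-g$ zeros on the arcs.
\end{lem}

\begin{proof}
The polynomial $D(x,y)=\Imag A(x+iy)/y$ is even in $y$. It has degree $n-1$ in $x$, with leading coefficient $n$. For $y>0$, the function $\Theta(z)=\sum_{j=1}^n\arg(z-j)$ decreases strictly from $n\pi$ to $0$ as $x$ increases. So $D(\cdot,y)$ has $n-1$ simple real roots, given by $\Theta=j\pi$ for $1\le j\le n-1$. The polynomial $D(\cdot,0)=A'$ also has $n-1$ simple real roots. The roots are therefore analytic even functions of $y\in\mathbb{R}$ that never collide. Their graphs are the arcs, and we number them so that $\Theta=j\pi$ on the upper half of $\Lambda_j$. On each arc $A$ is real and nonzero, since its roots are real and are not critical points.

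Along the upper half of $\Lambda_j$, the argument of $z$ starts at $0$ and tends to $j\pi/n$. It therefore visits, in order, the intervals $(l\pi/m,(l+1)\pi/m)$ for $0\le l<\lceil jm/n\rceil$. Mark one point for each interval, in this order, and mark also the conjugate points. This gives $2\lceil jm/n\rceil$ points of $\Lambda_j$ at which $\Imag z^m$ alternates in sign.

The function $f$ vanishes between any two consecutive marked points. Its signs at the first and last marked points are opposite, so it also vanishes between one of them and the adjacent end of the arc. Hence $f$ has at least $2\lceil jm/n\rceil$ zeros on $\Lambda_j$. Finally, $\lceil jm/n\rceil+\lceil (n-j)m/n\rceil$ equals $m+1$, except for the $g-1$ values of $j$ with $n\mid jm$, where it equals $m$. Summing over $j$ gives $(n-1)(m+1)-(g-1)=mn+n-m-g$.
\end{proof}

\section{Braids and the Slice-Bennequin Inequality}\label{BRAIDS}

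Rudolph \cite{RUDOLPH} deduced the following theorem from the work of Kronheimer and Mrowka \cite{KM}.

\begin{sb*}
Let $\beta$ be a braid with $b$ strands and exponent sum $e$. If the closure of $\beta$ bounds a smooth, compact, oriented surface $F$ that is properly embedded in $B^4$ and has no closed components, then $\chi(F)\le b-e$.
\end{sb*}

Applying this to the mirror image gives the form that we need:
\begin{equation}\label{SB}
\chi(F)\le b+e .
\end{equation}

Fix an orientation of $S^2=\partial B^3$, and orient $S^1\times B^3$ so that its boundary $S^1\times S^2$ has the product orientation. A \emph{strand} is the graph of a smooth loop $S^1\to S^2$.

\begin{defn}
An oriented link made of disjoint strands is \emph{sorted} if there are disjoint closed discs $D_1,\ldots,D_r\subset S^2$ such that each strand stays inside one disc, and strands in the same disc are oriented in the same direction along $S^1$. In that case we put
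\[
e=\sum_{i=1}^r\ \sum_{\alpha\ne\alpha'\text{ in }D_i}\operatorname{wind}(\alpha-\alpha').
\]
The inner sum is over ordered pairs of strands. The difference is taken in an orientation-preserving coordinate on $D_i$, and its winding number is measured as $S^1$ is traversed positively.
\end{defn}

The inner sum is the exponent sum of the pure braid in $D_i$.

\begin{prop}\label{WRITHE}
Let $F$ be a compact oriented surface without closed components, properly immersed in $S^1\times B^3$. Suppose that its only multiple points are transverse interior double points, of which $\delta$ are negative. If $\partial F$ is a sorted link, then
\[
-e\le 2\delta-\chi(F).
\]
\end{prop}

\begin{proof}
Identify $B^3$ with $[\tfrac12,1]\times\overline{\mathbb D}$, so that the discs $D_i$ lie in the face $\{1\}\times\mathbb D$ with their orientations. The map $(e^{i\phi},t,y)\mapsto(te^{i\phi},y)$ is then an orientation-preserving embedding of $S^1\times B^3$ into the $4$-ball $\overline{\mathbb D}\times\overline{\mathbb D}$, and $F$ is properly immersed in this ball. The solid tori $S^1\times D_i$ are neighborhoods of the components of an unlink. So $\partial F$ is a split union of closed braids, some with reversed orientation. The reverse of a closed braid is a closed braid with the same number of strands and the same exponent sum. Hence $\partial F$ is the closure of a braid with exponent sum $e$ and with $b$ strands, where $b$ is the number of components of $\partial F$.

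We remove the double points in the standard way. At a negative one, replace the two crossing discs by an oriented annulus. This lowers $\chi$ by $2$ and leaves the boundary unchanged.

At a positive one, choose an arc in the surface that runs from the double point to the boundary and avoids the other double points. Delete a thin neighborhood of this arc from the ball; what remains is again a ball. The sheet containing the arc loses a half-disc along its boundary, and the other sheet loses an interior disc, so $\chi$ drops by $1$. The boundary link gains a meridian of one of its components. This meridian has linking number $-1$, since its orientation is opposite to that of the boundary of the deleted disc. In other words, we have taken a connected sum with a negative Hopf link. The result is a closed braid with one more strand and with exponent sum smaller by $2$. Thus both sides of \eqref{SB} drop by $1$.

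Applying \eqref{SB} to the final embedded surface gives
\[
\chi(F)-2\delta\le b+e .
\]
Now pull $F$ back by the $N$-fold covering of $S^1$. The hypotheses are preserved. The numbers $\chi(F)$, $\delta$, and $e$ are multiplied by $N$, while $b$ is unchanged. Divide by $N$ and let $N\to\infty$.
\end{proof}

Next we translate this into a statement about holomorphic curves. Let $v^*$ denote either $\bar v$ or $1/\bar v$. For $T>1$, put
\[
Q=\{T^{-1}\le|u|\le T\}\times\Chat,\qquad \tau(u,v)=(1/\bar u,\,v^*).
\]
Let $C$ be a compact Riemann surface with boundary and without closed components. Let $\gamma:C\to Q$ be holomorphic and transverse to $\partial Q$, with $\gamma^{-1}(\partial Q)=\partial C$.

We call the part of $\gamma(\partial C)$ over $|u|=T$ the \emph{outer} boundary. The \emph{folded} boundary is the image under $\tau$ of the part over $|u|=T^{-1}$. Both lie over the circle $|u|=T$. The first runs counterclockwise and the second clockwise. Together they form the \emph{boundary link} of $\gamma$. We give $\Chat$ its complex orientation.

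\begin{prop}\label{MIRROR}
Let $\gamma$ be regular, with $M$ mirror pairs. Suppose that, for some integer $\ell$, the boundary link is sorted when written in the coordinate $\zeta=u^{-\ell}v$. Then
\[
-e\le M-\chi(C).
\]
\end{prop}

\begin{proof}
Let $v\mapsto x=(x_1,x_2,x_3)\in S^2$ be stereographic projection, followed by a rotation chosen so that $v\mapsto v^*$ becomes $x_3\mapsto-x_3$. Define
\[
\Psi(e^{\rho+i\phi},v)=\bigl(e^{i\phi};\ x_1\cosh\rho,\ x_2\cosh\rho,\ x_3\sinh\rho\bigr).
\]
For $\rho\neq0$, the last three coordinates map $S^2$ onto one of a family of disjoint confocal ellipsoids. For $\rho=0$, they fold $S^2$ onto the focal disc. So $\Psi$ maps $Q$ onto $S^1\times E$, where $E$ is a solid ellipsoid, and its fibers are the orbits of $\tau$.

Up to a fixed sign, the Jacobian of $\Psi$ is $\cosh\rho\,(\sinh^2\rho+x_3^2)$. It vanishes exactly on the fixed torus $L=\{\rho=x_3=0\}$. We orient $S^1\times E$ so that $\Psi$ preserves orientation off $L$. Then $\Psi$ identifies $\{|u|=T\}\times\Chat$, with the product orientation, with the boundary of $S^1\times E$.

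We check that $\Psi\gamma$ is an immersion, following the argument of \cite{LRZ}. This is clear off $L$. The restriction $\Psi|_L$ is an embedding and $\Psi\tau=\Psi$, so along $L$ the kernel of $d\Psi$ is the $(-1)$-eigenspace $i\,TL$ of $d\tau$. A complex line that is transverse to $TL$ is also transverse to $i\,TL$, as required.

Two distinct points of $C$ have the same image under $\Psi\gamma$ only at a self-crossing of $\gamma$ or at a mirror pair. By regularity, these crossings are transverse and lie off $L$. A self-crossing is an intersection of two complex curves, so it is positive. At a mirror pair we use $\Psi\gamma=\Psi\tau\gamma$. The map $\tau\gamma$ parameterizes a complex curve with the reverse of its complex orientation, so the crossing is negative. If several sheets pass through one point, a small perturbation separates the crossings without changing their signs. Hence there are $\delta=M/2$ negative double points.

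Identify $E$ with $B^3$ by the linear map that takes the boundary point corresponding to $v$ to $x$. Up to a constant dilation, the change from $v$ to $\zeta$ is a loop of rotations of $S^2$, and this loop extends to $B^3$. After applying it, the boundary of our surface is sorted, and Proposition~\ref{WRITHE} gives the inequality.
\end{proof}

In the applications, $\gamma$ is obtained by lifting $(p,q)$ to a finite cover.

\begin{lem}\label{LIFT}
Let $\pi$ be a holomorphic covering map of degree $N$ between complex surfaces with involutions. Suppose that $\pi\tau=\tau\pi$ and that every point over a fixed point is fixed. If $\gamma$ is regular with $M$ mirror pairs, then the map $(z,x)\mapsto x$ on the Riemann surface $\{(z,x):\pi(x)=\gamma(z)\}$ is regular, with at most $NM$ mirror pairs.
\end{lem}

\begin{proof}
Let $(z,x)\ne(z',x')$. If $x=x'$, then $z\ne z'$. If $x=\tau x'$, then again $z\ne z'$, since otherwise $\gamma(z)$ would be fixed, and hence $x=x'$. So all crossings lie over crossings of $\gamma$ of the same kind. The conditions of Definition~\ref{REGULAR} are then inherited through the local biholomorphism $\pi$. A mirror pair upstairs is determined by $(z,z')$ and $x$.
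\end{proof}

\section{Lemniscate Case}\label{LEM CASE}

In this section we prove Theorem~\ref{LEMNISCATES}, beginning with the upper bound.

\begin{prop}\label{LEM UPPER}
For a generic pair, the number $k$ of solutions of \eqref{LEM} is at most $mn+m+n-g$.
\end{prop}

\begin{proof}
Take $v^*=1/\bar v$. The covering $\pi(u,v)=(u^n,v)$ of $\C^*\times\Chat$ satisfies the hypotheses of Lemma~\ref{LIFT}. For large $T$, put
\[
C=\{(z,u):u^n=p(z),\ T^{-1}\le|u|\le T\},\qquad \gamma(z,u)=(u,q(z)).
\]
The surface $C$ is an unbranched $n$-fold cover of a disc with $n$ holes, so $-\chi(C)=n(n-1)$. By Proposition~\ref{GENERIC PAIRS}(c) and Lemma~\ref{LIFT}, $\gamma$ is regular and $M\le n(2mn-k)$.

We compute the boundary link, taking $\ell=0$. Near a root $z_j$ of $p$, the variable $z$ is a holomorphic function of $u^n$. This root therefore contributes one folded strand, which stays close to $1/\overline{q(z_j)}$. These $n$ points are finite and distinct. So each folded strand has a disc of its own and contributes nothing to $e$.

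For the outer boundary, use \eqref{EXPANSION} with $r=p$ and $f=q$. Here $s=\omega u$ with $\omega^n=1$, and we obtain $n$ strands
\[
1/v=c^{-1}\omega^{-m}u^{-m}\left(1-\kappa\,\omega^{-1}u^{-1}+O(u^{-2})\right).
\]
They all lie in a small disc around $v=\infty$, on which $1/v$ is an orientation-preserving coordinate. The difference of the strands indexed by $\omega\ne\omega'$ has winding number $-m$ if $\omega^m\ne\omega'^m$, and $-m-1$ otherwise. There are $n(g-1)$ ordered pairs of the second kind. Thus the link is sorted, and
\[
-e=n(n-1)m+n(g-1).
\]
Proposition~\ref{MIRROR}, divided by $n$, now reads
\[
(n-1)m+g-1\le 2mn-k+n-1,
\]
which is the stated bound.
\end{proof}

\begin{prop}\label{LEM LOWER}
There is a pair for which \eqref{LEM} has at least $mn+m+n-g$ simple solutions.
\end{prop}

\begin{proof}
Choose a real polynomial $B$ of degree $m$ with $m$ simple roots in $(-1,1)$. Take it so close to $z^m$ that $\Imag B$ has the sign of $\Imag z^m$ at the marked points of Lemma~\ref{ARCS}. Since
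\[
1-|1+i\lambda B|^2=2\lambda\Imag B-\lambda^2|B|^2,
\]
the left side has the same signs at the marked points when $\lambda>0$ is small. Fix such a $\lambda$, and put $q=\theta(1+i\lambda B)$ with $\theta<1$ close to $1$.

The function $1-|q|^2$ still has these signs, and it is negative near infinity. By Lemma~\ref{ARCS}, it has at least $mn+n-m-g$ zeros on the arcs $\Lambda_j$. On the real axis, $|q|^2=\theta^2(1+\lambda^2B^2)$. For $\theta$ close to $1$, this equals $1$ at two points near each root of $B$, and it exceeds $1$ at the points where the arcs meet the axis. Altogether, $\Imag A$ and $\log|q|$ have at least $mn+m+n-g$ common zeros. They are isolated, because $1-|q|^2$ is analytic and not identically zero on each arc and on the axis.

By Lemma~\ref{REGULARIZE}, after slightly rescaling $q$, the system $\Imag A=0$, $|q|=1$ has at least $mn+m+n-g$ simple solutions. Finally, let $p=1+i\eta A$. Then
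\[
\frac{1-|p|^2}{2\eta}=\Imag A-\frac{\eta}{2}|A|^2,
\]
so for small $\eta>0$ these solutions persist as simple solutions of \eqref{LEM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LEMNISCATES}]
Propositions~\ref{GENERIC PAIRS}(b) and~\ref{LEM UPPER} give the bound on isolated solutions. A generic pair close to the one in Proposition~\ref{LEM LOWER} therefore lies in $\SL(mn+m+n-g)$. All smaller even counts occur by Proposition~\ref{NO GAPS}, and odd counts are excluded by \eqref{INDEX}.
\end{proof}

\section{Logharmonic Case}\label{LOG CASE}

The argument follows the previous section, but now the folded strands also wind around one another. They pass on both sides of the outer strands, and the link becomes sorted only in a coordinate in which the outer strands are nearly at rest.

\begin{prop}\label{LOG UPPER}
For a generic pair, the number $k$ of solutions of \eqref{LOG} satisfies
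\[
k\le mn+2n-g+\frac{2m^2}{m+n}.
\]
\end{prop}

\begin{proof}
Put $d=m+n$ and take $v^*=\bar v$. The map
\[
\pi(u,v)=(X,Y)=(u^dv,\ u^d/v)
\]
is a covering of $\C^*\times\C^*$ of degree $2d$. It carries $\tau(u,v)=(1/\bar u,\bar v)$ to the first involution in \eqref{TAU}. Also, $X\bar Y=|u|^{2d}v/\bar v$ equals $1$ only if $|u|=1$ and $v$ is real. So Lemma~\ref{LIFT} applies. For large $T$, put
\[
C=\{(z,u):u^{2d}=p(z)q(z),\ T^{-1}\le|u|\le T\},\qquad \gamma(z,u)=(u,v),\quad v=\frac{p(z)}{u^d}=\frac{u^d}{q(z)} .
\]
The surface $C$ is an unbranched $2d$-fold cover of a disc with $d$ holes, and $\gamma$ is regular. Using Proposition~\ref{GENERIC PAIRS}(c), we have
\begin{equation}\label{CHI AND M}
-\chi(C)=2d(d-1),\qquad M\le 2d\,(n^2+m^2-k).
\end{equation}
We describe the boundary link in the coordinate $\zeta=u^{m-n}v$. It has three parts.

\emph{Outer strands.} Apply \eqref{EXPANSION} with $r=pq$ and $f=p$. This is allowed because $b_{pq}=(nb_p+mb_q)/d\ne b_p$. Here $s=\omega u^2$ with $\omega^d=1$, so there are $d$ strands
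\[
\zeta=c\,\omega^n\left(1+\kappa\,\omega^{-1}u^{-2}+O(u^{-4})\right).
\]
Since $\gcd(n,d)=g$, they form groups of $g$ strands, lying in small discs around the points $c\,\omega^n$. Within a group, every difference has winding number $-2$. These strands contribute $-2d(g-1)$ to $e$.

\emph{Roots of $p$.} Near a root $z_j$ of $p$, the variable $z$ is a holomorphic function of $u^{2d}$, and $v=u^d(1+o(1))/q(z_j)$ as $u\to0$. After applying $\tau$, we get the folded strand $v=u^{-d}(1+o(1))/\overline{q(z_j)}$ over $|u|=T$. That is,
\[
\zeta=u^{-2n}\,\frac{1+o(1)}{\overline{q(z_j)}} .
\]
These $n$ strands lie in a small disc around $\zeta=0$. The numbers $q(z_j)$ are distinct, so every difference has winding number $-2n$. The contribution to $e$ is $-2n^2(n-1)$.

\emph{Roots of $q$.} Near a root $z_j$ of $q$, we have $v=u^{-d}p(z_j)(1+o(1))$. The folded strand is $v=u^{d}\,\overline{p(z_j)}(1+o(1))$, that is,
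\[
1/\zeta=u^{-2m}\,\frac{1+o(1)}{\overline{p(z_j)}} .
\]
These $m$ strands lie in a small disc around $\zeta=\infty$. In the coordinate $1/\zeta$, every difference has winding number $-2m$. The contribution to $e$ is $-2m^2(m-1)$.

For large $T$ the discs can be chosen disjoint, and none of them contains both an outer and a folded strand. So the link is sorted. Proposition~\ref{MIRROR} and \eqref{CHI AND M} give
\[
n^2(n-1)+m^2(m-1)+d(g-1)\le d\,(n^2+m^2-k)+d(d-1).
\]
Divide by $d$, and use $n^3+m^3=d(n^2-mn+m^2)$ and $n^2+m^2=d(n-m)+2m^2$. The result is
\[
k\le mn+d-g+\frac{n^2+m^2}{d}=mn+2n-g+\frac{2m^2}{m+n}. \qedhere
\]
\end{proof}

In the examples we locate all but $m$ of the solutions. As in \cite{BHJR}, the Argument Principle supplies the rest.

\begin{prop}\label{LOG LOWER}
For $n\ge m\ge1$, there is a generic pair for which \eqref{LOG} has at least $mn+2n-g$ solutions.
\end{prop}

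\begin{proof}
Put $R=z^m/(2i)$ and $P=R+\epsilon A$, with $\epsilon>0$ small, and consider
\[
h=P+\overline{R}=\Imag z^m+\epsilon A .
\]
Its zeros lie on $\{\Imag A=0\}$. On the real axis $h=\epsilon A$, which has $n$ zeros, none of them on the arcs $\Lambda_j$.

On the arcs, $h$ is real, and it has the sign of $\Imag z^m$ at the marked points. Near both ends of each arc it has the sign of $A$. This is clear for $n>m$. For $n=m$, it holds because $\Imag z^n=\Imag(z^n-A)=O(|z|^{n-1})$ on the arcs. By Lemma~\ref{ARCS}, $h$ has at least
\[
K=n+(mn+n-m-g)
\]
zeros. They are isolated, since $h$ is analytic and not identically zero on each arc and on the axis.

By Lemma~\ref{REGULARIZE} and Sard's Theorem, we may add a small constant to $P$ so that $h$ has at least $K$ zeros and all of its zeros are simple. The polynomial $P$ has degree $n$, and $|P|>|R|$ on large circles. This remains true when $n=m$, since then the leading coefficient of $P$ has modulus $\sqrt{\epsilon^2+1/4}$. By the Argument Principle, $h$ has $n$ more sense-preserving zeros than sense-reversing ones. So it has at least $(K+n)/2$ sense-preserving zeros.

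Now let $p=1+\eta P$ and $q=1+\eta R$. Then
\[
\frac{p\bar q-1}{\eta}=h+\eta P\overline{R}.
\]
For small $\eta>0$, the sense-preserving zeros of $h$ persist as sense-preserving solutions of \eqref{LOG}. They also survive a further perturbation to a generic pair. For that pair $k_+\ge(K+n)/2$, and \eqref{INDEX} gives
\[
k=2k_+-(n-m)\ge K+m=mn+2n-g. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LOG ALL}]
Checking the parities of $m$ and $n$ shows that $mn+2n-g\equiv n-m\bmod 2$. The first assertion therefore follows from Propositions~\ref{LOG LOWER} and~\ref{NO GAPS}.

For the second, it suffices by Proposition~\ref{GENERIC PAIRS}(b) to consider a generic pair, with $k$ solutions. By \eqref{INDEX}, the number $k-(mn+2n-g)$ is even. By Proposition~\ref{LOG UPPER}, it is at most $2m^2/(m+n)$. Hence it is at most $2\lfloor m^2/(m+n)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LOG EXACT}]
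If $n>m(m-1)$, then $n\ge m$ and $m^2<m+n$. The last term in the bound of Theorem~\ref{LOG ALL} is then zero, so the upper and lower bounds agree. Counts below $n-m$, and counts of the wrong parity, are excluded by \eqref{INDEX}. The value $0$ has at most $m+n\le mn+2n-g$ preimages, so it does not affect the maximal valence.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AH}
Z. Abdulhadi, W. Hengartner.
Polynomials in $H\overline{H}$.
\textit{Complex Variables, Theory and Application.}
Volume 46, Pages 89-107, 2001.

\bibitem{BHJR}
P. M. Bleher, Y. Homma, L. L. Ji, R. K. W. Roeder.
Counting Zeros of Harmonic Rational Functions and Its Application to Gravitational Lensing.
\textit{International Mathematics Research Notices.}
Number 8, Pages 2245-2264, 2014.

\bibitem{BCR}
J. Bochnak, M. Coste, M.-F. Roy.
\textit{Real Algebraic Geometry.}
Springer, Berlin (1998).

\bibitem{BH}
D. Bshouty, W. Hengartner.
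Problem list from the Second International Workshop on Planar Harmonic Mappings.
Technion, Haifa, January 2000.

\bibitem{BL}
D. Bshouty, A. Lyzzaik.
Problems and Conjectures in Planar Harmonic Mappings.
\textit{Journal of Analysis.}
Volume 18, Pages 69-81, 2010.

\bibitem{DHL}
P. Duren, W. Hengartner, R. S. Laugesen.
The Argument Principle for Harmonic Functions.
\textit{The American Mathematical Monthly.}
Volume 103, Pages 411-415, 1996.

\bibitem{FELLER}
P. Feller.
The Slice-Bennequin Inequality for the Fractional Dehn Twist Coefficient.
Preprint, 2022.

\bibitem{GP}
V. Guillemin, A. Pollack.
\textit{Differential Topology.}
Prentice-Hall, Englewood Cliffs (1974).

\bibitem{KLP}
D. Khavinson, E. Lundberg, S. Perry.
On the Valence of Logharmonic Polynomials.
arXiv:2302.04339.

\bibitem{KN}
D. Khavinson, G. Neumann.
On the Number of Zeros of Certain Rational Harmonic Functions.
\textit{Proceedings of the American Mathematical Society.}
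Volume 134, Pages 1077-1085, 2006.

\bibitem{KM}
P. B. Kronheimer, T. S. Mrowka.
Gauge Theory for Embedded Surfaces, I.
\textit{Topology.}
Volume 32, Pages 773-826, 1993.

\bibitem{LL}
K. Lazebnik, E. Lundberg.
Sharp Bounds for the Valence of Certain Logharmonic Polynomials.
arXiv:2508.10151.

\bibitem{LUNDBERG}
E. Lundberg.
The Valence of Harmonic Polynomials Viewed Through the Probabilistic Lens.
arXiv:2201.00788.

\bibitem{LRZ}
E. Lundberg, Z. Rosen, T. Zhang.
On the Number of Zeros of Polyanalytic Polynomials.
arXiv:2611.13278.

\bibitem{OREVKOV}
S. Yu. Orevkov.
Link Theory and Oval Arrangements of Real Algebraic Curves.
\textit{Topology.}
Volume 38, Pages 779-810, 1999.

\bibitem{OP}
S. Yu. Orevkov, F. Pakovich.
On Intersection of Lemniscates of Rational Functions.
arXiv:2309.04983.

\bibitem{PS}
F. Pakovich, I. E. Shparlinski.
Level Curves of Rational Functions and Unimodular Points on Rational Curves.
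\textit{Proceedings of the American Mathematical Society.}
Volume 148, Pages 1829-1833, 2020.

\bibitem{RHIE}
S. H. Rhie.
n-point Gravitational Lenses with 5(n-1) Images.
arXiv:astro-ph/0305166.

\bibitem{RUDOLPH}
L. Rudolph.
Quasipositivity as an Obstruction to Sliceness.
\textit{Bulletin of the American Mathematical Society.}
Volume 29, Pages 51-59, 1993.

\bibitem{WILMSHURST}
A. S. Wilmshurst.
The Valence of Harmonic Polynomials.
\textit{Proceedings of the American Mathematical Society.}
Volume 126, Pages 2077-2081, 1998.

\end{thebibliography}
\end{document}
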